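# How Does a Singular Boundary Enter the Szegő Expansion? Complete Asymptotics of Wiener–Hopf Determinants on Subanalytic Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complete asymptotic expansions are obtained for traces and determinants of Wiener–Hopf operators with a Schwartz symbol, truncated to a large domain $L\Omega\subset\mathbb R^d$ with singular boundary. Such expansions were known for smooth domains, cubes and planar polygons. It is shown that one exists, in every dimension, whenever $\Omega$ is bounded and locally $C^\infty$-diffeomorphic to a subanalytic set. This covers curved corners and edges, circular cones, algebraic cusps and all bounded semialgebraic sets. The expansion runs in the powers $L^{d-j/q}$, multiplied by polynomials in $\log L$, where the integer $q$ depends only on $\Omega$. For curvilinear polyhedra only integer powers occur. Fractional powers and logarithms do occur in general, and a planar domain bounded by three smooth arcs need not have an expansion of this type. As an application, the information carried by a noisy Gaussian field over $L\Omega$ is expanded to all orders.

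## I. Introduction

Determinants of truncated convolution operators appear whenever a stationary system is observed through a bounded window. First, they give the mutual information and the Kullback–Leibler information of a Gaussian field observed in white noise. Second, they are the generating functions for the number of particles that a determinantal process places in the window. In both cases the quantity of interest has the form

$$S(\Lambda)=\operatorname{tr}h(1_\Lambda A1_\Lambda), \tag{1}$$

where $A$ is a convolution operator and $\Lambda=L\Omega$ is a large window.

The leading term of (1) is proportional to the volume of the window, and the next term is an integral over its boundary. If the boundary is smooth, the expansion continues to all orders in $1/L$. Many simple windows, such as an intersection of balls or a circular cone, are not smooth. Does a complete expansion still exist for them? In which functions of $L$ does it run? Which singularities change its form?

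These questions are difficult because the known expansions are assembled from model problems, such as a half-space or a sector, and a general singularity is not described by such a model. Near a cusp, for example, the window looks like a slab whose width varies through all scales. One can instead express $\operatorname{tr}(1_\Lambda A1_\Lambda)^m$ through the volume of an intersection of $m$ translates of $\Lambda$. A determinant, however, involves all $m$ at once, and the geometry of these intersections becomes more complicated as $m$ grows.

### A. Approach and Main Results

We write (1) as the integral over $x\in\Lambda$ of a density $\Phi(1_{\Lambda-x})$, and we regard the indicator $1_{\Lambda-x}$ as a tempered distribution. The functional $\Phi$ is smooth in this weak topology and does not depend on the window. The geometry enters only through the distribution-valued map $(x,L)\mapsto 1_{L\Omega-x}$, which involves a single translate of the window. We place this map in a class of functions that is stable both under integration and under composition with $\Phi$. The results are as follows.

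1. If $\Omega$ is locally diffeomorphic to a subanalytic set, then $S(L\Omega)$ has a complete expansion in rational powers of $L$ and integer powers of $\log L$ (Theorem 1).
2. If $\Omega$ is a curvilinear polyhedron, only integer powers of $L$ occur. If its faces are flat, the expansion stops at the constant term (Theorem 2).
3. Every denominator $q$ is needed for some planar semialgebraic domain, logarithms occur, and the hypothesis on $\Omega$ cannot be replaced by smoothness of the boundary pieces (Theorem 3).

### B. Related Work

The two-term formula in one dimension is due to Szegő [1] and Kac [2]. Widom [3] obtained two terms in higher dimensions. For smooth boundaries, Roccaforte [4] found the third term and Widom [5] the complete expansion. For Lipschitz, piecewise $C^1$ domains, two terms are known from Sobolev [6].

Dietlein [7] noted the lack of results beyond the second term for domains with corners. He proved a complete expansion for cubes, in the wider setting of ergodic operators. Pfirsch [8] treated planar polygons and computed the corner terms. To our knowledge, no complete expansion was available for curved corners, conical points or cusps.

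Integrals over subanalytic families were analyzed by Lion and Rolin [9], [10], by Comte, Lion and Rolin [11], and by Cluckers and Miller [12]. Gaussian integrals over subanalytic sets are studied in [13]. Our integration step follows the scheme of [10], with analytic integrands replaced by finitely differentiable, vector-valued ones. The model integral in that step is a form of the singular asymptotics lemma of Brüning and Seeley [14]; see also Melrose [15]. The additional step needed for determinants is stability under the nonlinear functional $\Phi$. The inclusion–exclusion used for Theorem 2 is close to the regularizations in [7], [8].

### C. Notation and Organization

We write $|\Lambda|$ for Lebesgue measure, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\delta_x$ for the point mass at $x$. A quantity is $O(R^{-\infty})$ if it is $O(R^{-N})$ for every $N$. Scalar functions may be complex-valued.

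Section II gives the model and the geometric background. Section III states the main theorem and the three lemmas behind it. Section IV relates the form of the expansion to the type of singularity, and Section V concludes. The theorems are proved in Appendix I and the lemmas in Appendix II.

## II. Background and Operator Model

Let $a$ be a Schwartz function on $\mathbb R^d$ with values in the square matrices of a fixed size. Let $A$ be the operator on vector-valued $L^2(\mathbb R^d)$ given by convolution with

$$k(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}a(\xi)\,d\xi .$$

We assume that $h(0)=0$ and that one of the following holds.

- **(A.1)** The symbol $a$ is Hermitian and $h\in C^\infty(\mathbb R)$.
- **(A.2)** The function $h$ is holomorphic near the disc $\{|z|\le\|A\|\}$.

For bounded measurable $\Lambda$, the operator $A_\Lambda=1_\Lambda A1_\Lambda$ is of trace class, so (1) is well defined.

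Throughout, *subanalytic* means globally subanalytic, that is, definable in the real field with restricted analytic functions. This class contains the semialgebraic sets and is closed under Boolean operations, closures and projections. We use the following standard facts [16], [17].

- A subanalytic surjection has a subanalytic right inverse.
- A subanalytic function on $(0,1)$ is given near $0$ by a convergent Puiseux series.
- The boundary of a bounded subanalytic subset of $\mathbb R^d$ has finite $(d-1)$-dimensional measure.

**Definition 1 (Admissible domain).** A bounded set $\Omega\subset\mathbb R^d$ is *admissible* if every point of $\overline\Omega$ has an open neighborhood $V$ such that

$$\Omega\cap V=\kappa(\Omega_0\cap V'),$$

where $\kappa:V'\to V$ is a $C^\infty$ diffeomorphism and $\Omega_0$ is subanalytic. It is a *curvilinear polyhedron* if each $\Omega_0$ can be taken to be a finite Boolean combination of half-spaces.

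No Lipschitz or cone condition is imposed. We need two structure theorems. The first is the preparation theorem of Parusiński and of Lion and Rolin [9], in the form given in [12, Section 2].

**Theorem A (Preparation).** *Let $\varphi_1,\dots,\varphi_N$ be subanalytic functions on a bounded subanalytic set $X\subset\mathbb R^n\times\mathbb R$. Then $X$ has a finite subanalytic partition into graphs over subsets of $\mathbb R^n$ and bands $\{x\in B,\ \alpha(x)<y<\beta(x)\}$. For each band there is a bounded subanalytic function $\theta$ on $B$, whose graph misses the band, such that*

$$\varphi_i(x,y)=c_i(x)\,\tilde y^{\,r_i}\,U_i(m(x,y)),\qquad \tilde y=|y-\theta(x)|. \tag{2}$$

*Here $c_i$ is subanalytic and $r_i\in\mathbb Q$. The map $m$ is bounded, and its components have the same form $c(x)\tilde y^{\,r}$. The function $U_i$ is analytic and positive near the closure of the range of $m$.*

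The function $\theta$ is bounded because in [12] it is either zero or comparable to $y$.

**Theorem B (Uniformization [16, Theorem 0.1 and Section 4]).** *Every compact subanalytic set $Z\subset\mathbb R^N$ is the image of a compact real analytic manifold under an analytic map $\pi$. The map can be chosen so that, in suitable local coordinates, each component of $\pi$ is either identically zero or a monomial times a nonvanishing analytic function.*

We next fix spaces of distributions. For an integer $M\ge d$, let $E_M$ be the Hilbert space of real tempered distributions $\eta$ with

$$\|\eta\|=\|(1-\Delta+|x|^2)^{-M}\eta\|_{L^2}<\infty .$$

These spaces increase with $M$. The set

$$\mathcal C=\{\chi\in L^\infty(\mathbb R^d):0\le\chi\le1\}$$

is bounded and closed in each of them. Given $K$, if $M$ is large, then $x\mapsto\delta_x$ is a $C^K$ map into $E_M$, and

$$\|\partial_x^\beta\delta_x\|\le C\langle x\rangle^{-K},\qquad|\beta|\le K. \tag{3}$$

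Let $\mathcal L^K$ denote the functions on $(0,\infty)^N$ that are polynomials in $\log u_1,\dots,\log u_N$ with coefficients in $C^K([0,\infty)^N)$. The coefficients are scalar or take values in some $E_M$.

A *monomial map* $\pi:(0,\infty)^n\to(0,\infty)^N$ is a map whose components have the form $u^\alpha U(u)$, with nonnegative integer exponents and with $U$ smooth and positive on $\mathbb R^n$. If $F\in\mathcal L^K$, then $F\circ\pi\in\mathcal L^K$.

**Definition 2 (Log-smooth function).** A *frame* on a bounded subanalytic set $X$ is a finite subanalytic partition $X=\bigcup X_\nu$ together with subanalytic maps $\varphi_\nu:X_\nu\to(0,1]^{N_\nu}$. A scalar or distribution-valued function $f$ on $X$ is *log-smooth* in this frame if, for every $K$ and $\nu$, there is $F\in\mathcal L^K$ with $f=F\circ\varphi_\nu$ on $X_\nu$.

The function $F$ and the space $E_M$ may depend on $K$, but the frame may not. By refining partitions and concatenating the maps $\varphi_\nu$, one sees that the class is closed under sums and under multiplication by its scalar members. It contains the indicators of subanalytic sets. It also contains the restriction to $X$ of any map on $\mathbb R^n$ that, for every $K$, is $C^K$ into $\mathbb C$ or into some $E_M$. For such a map one takes $\varphi$ affine.

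## III. Complete Expansions on Singular Domains

### A. The Expansion in General Dimension

**Theorem 1 (Complete Szegő expansion).** *Let $\Omega\subset\mathbb R^d$ be admissible. There is an integer $q\ge1$, depending only on $\Omega$, with the following property. For all $a$ and $h$ as in Section II, there are a constant $B_1$ and polynomials $P_1,P_2,\dots$ such that, as $L\to\infty$,*

$$S(L\Omega)\sim B_0L^d+B_1L^{d-1}+\sum_{j\ge1}L^{d-1-j/q}P_j(\log L), \tag{4}$$

*where*

$$B_0=\frac{|\Omega|}{(2\pi)^d}\int\operatorname{tr}h(a(\xi))\,d\xi .$$

*That is, for every $n$, truncation after $j=n$ leaves an error $o(L^{d-1-n/q})$.*

*Proof:* See Appendix I.

Thus the domain alone fixes the scale of possible exponents, and the symbol and the test function determine the coefficients.

To apply the theorem, let $X$ be a real, centered, stationary Gaussian field with Schwartz covariance $k$. Suppose that it is observed on $\Lambda$ in independent white Gaussian noise of unit intensity. The Karhunen–Loève expansion splits the observation into independent scalar channels, whose signal-to-noise ratios are the eigenvalues of $A_\Lambda$. Hence the mutual information, and the Kullback–Leibler divergence of the noise law from the signal-plus-noise law, are

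$$\mathscr I(\Lambda)=\tfrac12\log\det(1+A_\Lambda),\qquad \mathscr K(\Lambda)=\mathscr I(\Lambda)-\tfrac12\operatorname{tr}A_\Lambda(1+A_\Lambda)^{-1}.$$

**Corollary 1 (Information in a singular window).** *If $\Omega$ is admissible, then $\mathscr I(L\Omega)$ and $\mathscr K(L\Omega)$ have expansions of the form (4).*

*Proof:* Since $A_\Lambda\ge0$, we may extend $\log(1+s)$ and $s/(1+s)$ smoothly from $[0,\infty)$ to $\mathbb R$ and use (A.1). ∎

### B. The Local Density and Two Stability Properties

Theorem 1 rests on three lemmas, which are proved in Appendix II. The first contains all of the operator theory.

**Lemma 1 (Local density).** *There is a bounded function $\Phi:\mathcal C\to\mathbb C$ with the following properties.*

*(a) We have $\Phi(1)=(2\pi)^{-d}\int\operatorname{tr}h(a(\xi))\,d\xi$. For every bounded measurable $\Lambda$,*

$$S(\Lambda)=\int_\Lambda\Phi(1_{\Lambda-x})\,dx. \tag{5}$$

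*(b) For every $N$,*

$$|\Phi(\chi)-\Phi(\chi')|\le C_N\int\langle w\rangle^{-N}|\chi(w)-\chi'(w)|\,dw. \tag{6}$$

*(c) Let $D\subset\mathbb R^n$ be a compact box, let $G\in C^{K+1}(D;E_M)$, and let $Z\subset D$ be compact with $G(Z)\subset\mathcal C$. Then $\Phi\circ G$ agrees on $Z$ with some $H\in C^K(\mathbb R^n)$. The derivatives of $H$ on $Z$ up to order $K$ obey bounds that depend on $G$ only through its $C^{K+1}$ norm.*

**Lemma 2 (Integration).** *If $f(x,y)$ is log-smooth on $X\times(-R,R)$, then $\int_{-R}^Rf(x,y)\,dy$ is log-smooth on $X$. Its frame depends only on that of $f$.*

**Lemma 3 (Composition).** *If $f$ is log-smooth and takes values in $\mathcal C$, then $\Phi\circ f$ is log-smooth. Its frame depends only on that of $f$.*

The set $\mathcal C$ has empty interior in $E_M$, so the ordinary chain rule does not apply to $\Phi$. Part (c) of Lemma 1 takes its place.

## IV. Dependence on the Singularity: Corners, Cusps and Flat Contact

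We first consider corners and edges. They do not change the scale found by Widom for smooth boundaries.

**Theorem 2 (Polyhedral singularities).**

*(a) If $\Omega$ is a curvilinear polyhedron, then $S(L\Omega)\sim\sum_{j\ge0}B_jL^{d-j}$ with constants $B_j$.*

*(b) If the bounded set $\Omega$ is itself a finite Boolean combination of half-spaces, then*

$$S(L\Omega)=\sum_{j=0}^dB_jL^{d-j}+O(L^{-\infty}).$$

*Proof:* See Appendix I.

Convexity is not required, and any number of faces may meet at a vertex.

Next we show that the larger scale in (4) is needed for other singularities. Let $Q=(0,1)^{d-1}$, let $f\in C^\infty(\mathbb R^{d-1})$ be nonnegative on $Q$, and put

$$\Omega_f=\{(x,z):x\in Q,\ 0<z<f(x)\}.$$

**Theorem 3 (Sharpness).** *Let $a\ne0$ be real and scalar, and let $h(s)=s^2$. In each case below there is a constant $B_1$ for which*

$$\mathcal R(L)=S(L\Omega_f)-B_0L^d-B_1L^{d-1}$$

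*behaves as stated.*

*(a) If $d=2$ and $f(x)=x^p$ with an integer $p\ge2$, then*

$$\mathcal R(L)=\frac p{p+1}\,L^{1-1/p}\int|k(w)|^2|w_2|^{1+1/p}\,dw+O(1).$$

*(b) If $d=3$ and $f(x)=x_1x_2$, then*

$$\mathcal R(L)=\tfrac12L\log L\int|k(w)|^2w_3^2\,dw+O(L).$$

*(c) If $d=2$ and $f(x)=e^{-1/x}$ for $x>0$, then*

$$\mathcal R(L)=(1+o(1))\frac L{\log L}\int|k(w)|^2|w_2|\,dw.$$

*Proof:* See Appendix I.

In (a), the integer $q$ of Theorem 1 must be a multiple of $p$. In (c), the domain is bounded by three smooth arcs, two of which have contact of infinite order, and no expansion of the form (4) exists. The test function $s^2$ has a direct meaning: at low signal power, $\frac14\operatorname{tr}A_\Lambda^2$ is the leading term of $\mathscr K(\Lambda)$.

## V. Conclusion and Discussion

The Szegő expansion exists to all orders on every bounded domain that is locally diffeomorphic to a subanalytic set. Polyhedral singularities preserve the integer scale, whereas other algebraic singularities can produce fractional powers and logarithms.

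The result has three limitations. First, the proof gives no closed formulas for the coefficients and no bound on the degrees of the $P_j$. Second, the symbol and the test function must be smooth, so sharp Fermi surfaces are not covered. Third, the setting is continuous. On $\mathbb Z^d$, a curved window also produces lattice-point fluctuations, which are not treated here.

## Appendix I

### Proof of Theorem 1

*Localization.* In Definition 1, shrink $V$ and interpolate between $\kappa$ and its affine part with a cutoff on a small ball. The resulting map is $C^1$-close to an invertible affine map. We may therefore assume that $\kappa$ is a diffeomorphism of $\mathbb R^d$ that is affine outside a compact set, and that $\Omega\cap V=\kappa(\Omega_0)\cap V$.

Put $\varepsilon=1/L$. By (5),

$$S(L\Omega)=L^d\int_\Omega\Phi(1_{(\Omega-x)/\varepsilon})\,dx .$$

Insert a finite smooth partition of unity on $\overline\Omega$, each member of which has compact support in one chart $V$. By (6), on such a support we may replace $\Omega$ by $\kappa(\Omega_0)$, with an error $O(L^{-\infty})$. After the substitution $x=\kappa(y)$, it remains to expand finitely many integrals

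$$J(\varepsilon)=\int_{\Omega_0}\psi(y)\,\Phi(\chi_{y,\varepsilon})\,dy. \tag{7}$$

Here $\psi\in C_c^\infty(\mathbb R^d)$, and $\chi_{y,\varepsilon}$ is the indicator of $(\kappa(\Omega_0)-\kappa(y))/\varepsilon$.

*The indicator is log-smooth.* For all real $\varepsilon$ define

$$\kappa_{y,\varepsilon}(w)=\int_0^1D\kappa(y+t\varepsilon w)\,w\,dt,\qquad \Gamma(y,\varepsilon,w)=|\det D\kappa(y+\varepsilon w)|\,\delta_{\kappa_{y,\varepsilon}(w)} .$$

For $\varepsilon\neq0$ we have $\kappa_{y,\varepsilon}(w)=(\kappa(y+\varepsilon w)-\kappa(y))/\varepsilon$. The change of variables formula gives

$$\chi_{y,\varepsilon}=\int_{\mathbb R^d}1_{\Omega_0}(y+\varepsilon w)\,\Gamma(y,\varepsilon,w)\,dw. \tag{8}$$

Since $\kappa$ is bi-Lipschitz, $|\kappa_{y,\varepsilon}(w)|\ge c|w|$. For bounded $\varepsilon$, every derivative of $\kappa_{y,\varepsilon}(w)$ and of the determinant grows at most polynomially in $w$. Hence (3) gives the following. For all $K$ and $N$, if $M$ is large, then $\Gamma$ is $C^K$ into $E_M$ and

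$$\|\partial^\beta_{y,\varepsilon,w}\Gamma\|\le C\langle w\rangle^{-N},\qquad|\beta|\le K, \tag{9}$$

uniformly for bounded $\varepsilon$.

Substitute $w_i=s_i/(1-s_i^2)$ with $s\in(-1,1)^d$. All derivatives of this substitution grow polynomially in $w$. By (9), the product of $\Gamma$ and the Jacobian, extended by zero, is a $C^K$ map from $\mathbb R^{2d+1}$ into $E_M$ when $M$ is large. The condition $y+\varepsilon w(s)\in\Omega_0$ is subanalytic.

The integrand of (8) is therefore log-smooth in $(y,\varepsilon,s)$, for $\varepsilon\in(0,1)$ and for $y$ in an open cube containing the support of $\psi$. Applying Lemma 2 $d$ times shows that $\chi_{y,\varepsilon}$ is log-smooth in $(y,\varepsilon)$.

*The expansion.* By Lemma 3, $\Phi(\chi_{y,\varepsilon})$ is log-smooth. Multiply it by $\psi1_{\Omega_0}$ and apply Lemma 2 another $d$ times. We find that $J$ is log-smooth on $(0,1)$, in a frame that does not depend on $a$ or $h$.

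One piece of this frame contains an interval $(0,\varepsilon_0)$. The components of its map $\varphi$ are positive and bounded. By the Puiseux expansion, there is $q$ such that near $0$ they have the form $\tau^{m_i}U_i(\tau)$. Here $\tau=\varepsilon^{1/q}$, the $m_i$ are nonnegative integers, and $U_i$ is analytic with $U_i(0)>0$.

Thus, for every $K$, we have $J(\varepsilon)=F(\tau)$ near $0$ with $F\in\mathcal L^K$. Taylor expansion of the coefficients of $F$ gives

$$J(\varepsilon)=\sum_{j<K}\tau^jQ_j(\log\tau)+O(\tau^{K-1/2})$$

with polynomials $Q_j$. An expansion of this type is unique, so $Q_j$ does not depend on $K$. Taking a common $q$ for the finitely many charts, we obtain a complete expansion of $S(L\Omega)$ in the functions $L^{d-j/q}(\log L)^l$ with $j,l\ge0$.

*The first terms.* The boundary of $\Omega$ has finite $(d-1)$-dimensional measure. Hence $\Omega$ has finite perimeter, and $|\Omega\setminus(\Omega-v)|\le C|v|$. By (5) and (6),

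$$\big|S(L\Omega)-L^d|\Omega|\Phi(1)\big|\le C\int\langle w\rangle^{-d-2}\,|L\Omega\setminus(L\Omega-w)|\,dw=O(L^{d-1}).$$

So the expansion has the form (4). ∎

### Proof of Theorem 2

Both parts use the following two observations.

First, consider a fixed Boolean combination of the half-spaces

$$\Big\{w:\ n_i\cdot w+\sum_jc_{ij}v_j>0\Big\},\qquad v_j\ge0. \tag{10}$$

Suppose that, for each $i$, the $c_{ij}$ are all nonnegative or all nonpositive. Then moving one coordinate $v_j$ within $[R,\infty)$ does not change the set in the ball $|w|<cR$, for some fixed $c>0$. Indeed, every hyperplane that moves stays outside this ball, on the same side of the origin.

Second, let $\Theta(v)$ be bounded, and suppose that every such move changes it by $O(R^{-\infty})$, uniformly in the other coordinates. The operators $\mathcal E_j=\lim_{v_j\to\infty}$ are then uniform limits, so they commute. Hence

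$$\Theta=\sum_I\Theta_I,\qquad \Theta_I=\prod_{j\in I}(1-\mathcal E_j)\prod_{j\notin I}\mathcal E_j\,\Theta. \tag{11}$$

The function $\Theta_I$ depends only on $v_I=(v_j)_{j\in I}$. It decreases rapidly in each of these coordinates, uniformly in the others, and therefore decreases rapidly in $|v_I|$.

*(a)* We expand (7). After translating and shrinking the chart, we may assume that all the hyperplanes defining $\Omega_0$ pass through the origin. Up to a null set, $\Omega_0$ is a finite disjoint union of simplicial cones, none of which is cut by these hyperplanes. Consider the part of (7) over one such cone. After a linear change of variables, absorbed into $\kappa$, this cone is $[0,\infty)^d$.

Since $\Omega_0$ is invariant under dilations, (8) shows that the integrand is $\Theta(y,\varepsilon,y/\varepsilon)$, where

$$\Theta(y,\varepsilon,v)=\psi(y)\,\Phi\Big(\int1_{\Omega_0}(v+w)\,\Gamma(y,\varepsilon,w)\,dw\Big),\qquad 0\le\varepsilon\le1 .$$

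The argument of $\Phi$ is the indicator of $\kappa_{y,\varepsilon}(\Omega_0-v)$. By (9) and Lemma 1(c) with $Z=D$, every derivative of $\Theta$ in $(y,\varepsilon)$ is bounded uniformly in $v$.

The set $\Omega_0-v$ has the form (10). By (6) and the bound $|\kappa_{y,\varepsilon}(w)|\ge c|w|$, a move of $v_j$ within $[R,\infty)$ changes $\Theta$ by $O(R^{-\infty})$. The interpolation inequality $\|g\|_{C^m}^2\le C\|g\|_{C^0}\|g\|_{C^{2m}}$ gives the same estimate for all derivatives in $(y,\varepsilon)$.

Thus (11) applies, and each $\Theta_I$ decreases rapidly in $v_I$ together with these derivatives. The substitution $y_I=\varepsilon v_I$ gives

$$\int_{[0,\infty)^d}\Theta_I(y,\varepsilon,y_I/\varepsilon)\,dy=\varepsilon^{|I|}\int_{[0,\infty)^d}\Theta_I\big((\varepsilon v_I,y_{I^c}),\varepsilon,v_I\big)\,dv_I\,dy_{I^c}.$$

The right side is a $C^\infty$ function of $\varepsilon\in[0,1]$. Its Taylor series at $0$ gives (a).

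*(b)* Up to a null set, divide $\Omega$ into simplices that are not cut by any of its defining hyperplanes $\{\ell_i=0\}$. Let one of them have vertices $p_0,\dots,p_d$. For $v\in[0,\infty)^{d+1}$ put $L=\sum v_j$ and $x=\sum v_jp_j$.

The set $L\Omega-x$ has the form (10), with $c_{ij}=\ell_i(p_j)$. By (6), the splitting (11) applies to $\Theta(v)=\Phi(1_{L\Omega-x})$. The contribution of the dilated simplex to (5) is a constant times the integral of $\Theta$ over $\{\sum v_j=L\}$.

The term with $|I|=d+1$ contributes $O(L^{-\infty})$. A term with $|I|\le d$ contributes a constant times

$$\int_{\sum_{j\in I}v_j<L}\Theta_I(v_I)\Big(L-\sum_{j\in I}v_j\Big)^{d-|I|}dv_I .$$

Removing the restriction $\sum_{j\in I}v_j<L$ changes this by $O(L^{-\infty})$ and leaves a polynomial in $L$ of degree at most $d$. ∎

### Proof of Theorem 3

Let $g(v)=|\Omega_f\cap(\Omega_f-v)|$, which is an even function. Then

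$$S(L\Omega_f)=L^d\int|k(w)|^2g(w/L)\,dw .$$

Write $v=(v',v_d)$ with $v_d\ge0$ and $|v|\le1$. Over a point $x\in Q\cap(Q-v')$, the intersection has length

$$\big(\min\{f(x),f(x+v')-v_d\}\big)_+=f(x)-\big(v_d+f(x)-f(x+v')\big)_++\big(v_d-f(x+v')\big)_+ .$$

We integrate the three terms on the right over $Q\cap(Q-v')$, each up to an error $O(|v|^2)$.

- The first gives $|\Omega_f|-\sum_{i<d}|v_i|\int_{Q_i}f$, where $Q_i$ is the face $x_i=1$ if $v_i>0$ and the face $x_i=0$ otherwise.
- The second gives $-\int_Q(v_d-v'\cdot\nabla f)_+\,dx$.
- The third gives $m_f(v_d)$, where $m_f(s)=\int_Q(s-f)_+\,dx=\int_0^s|\{x\in Q:f(x)<r\}|\,dr$.

Hence

$$g(v)=|\Omega_f|-g_1(v)+m_f(|v_d|)+O(|v|^2),$$

where $g_1(v)=O(|v|)$ is positively homogeneous of degree one. This estimate holds trivially for $|v|>1$ as well. With $B_1=-\int|k|^2g_1$ we obtain

$$\mathcal R(L)=L^d\int|k(w)|^2\,m_f(|w_d|/L)\,dw+O(L^{d-2}).$$

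Since $m_f(s)\le s$ and $k$ is Schwartz, the region $|w|>\sqrt L$ contributes $O(L^{-\infty})$. For small $s$, the function $m_f(s)$ equals, in the three cases,

$$\frac p{p+1}s^{1+1/p},\qquad \frac{s^2}2\log\frac1s+\frac34s^2,\qquad \int_0^s\frac{dr}{\log(1/r)}=(1+o(1))\frac s{\log(1/s)} .$$

Substitution gives (a) and (b). Dominated convergence on $|w|\le\sqrt L$ gives (c). ∎

## Appendix II

### Proof of Lemma 1

*Construction.* Write $h(s)=sg(s)$. There is a compactly supported complex measure $\mu$ such that

$$g(B)=\int(B-z)^{-1}d\mu(z)$$

for all operators $B=\chi^{1/2}A\chi^{1/2}$ with $\chi\in\mathcal C$.

Under (A.1), this is the Helffer–Sjöstrand formula [18, Section 2.2], applied after cutting off $g$ away from $[-\|A\|,\|A\|]$. In this case put $\rho(z)=|\operatorname{Im}z|$. Under (A.2), it is Cauchy's formula on a circle of radius greater than $\|A\|$, and we put $\rho(z)=|z|-\|A\|$. In both cases

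$$\|(B-z)^{-1}\|\le\rho^{-1},\qquad|z|\ge\rho,\qquad\int\rho^{-N}d|\mu|<\infty\ \text{ for all }N.$$

Define

$$R_\chi=\chi^{1/2}(B-z)^{-1}\chi^{1/2},\qquad T_\chi=A-AR_\chi A .$$

Iterated commutators of $A$ with the coordinate functions are convolutions with Schwartz functions, and $\chi^{1/2}$ commutes with the coordinates. Differentiating $e^{i\xi\cdot x}R_\chi e^{-i\xi\cdot x}$ in $\xi$ therefore shows that an $n$-fold commutator of $R_\chi$ with coordinates has norm at most $C\rho^{-n-1}$.

If $A_1,A_2$ are Schwartz convolutions and $R$ is bounded, then $A_1RA_2$ has a smooth kernel. By the Cauchy–Schwarz inequality, each derivative of this kernel is bounded by $C\|R\|$. The Leibniz rule for commutators now gives

$$|(x-y)^\gamma\,\partial_x^\alpha\partial_y^\beta T_\chi(x,y)|\le C_{\alpha\beta\gamma}\,\rho^{-|\gamma|-1}, \tag{12}$$

uniformly for $\chi\in\mathcal C$ and for $z$ in the support of $\mu$. We set

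$$\Phi(\chi)=-\int z^{-1}\operatorname{tr}T_\chi(0,0)\,d\mu(z).$$

By (12), $\Phi$ is bounded.

*(a)* From $\chi AR_\chi=\chi+zR_\chi=R_\chi A\chi$ we get

$$\chi T_\chi=-zR_\chi A,\qquad T_\chi\chi=-zAR_\chi. \tag{13}$$

For $\chi=1_\Lambda$ this gives $-z^{-1}1_\Lambda T_\chi1_\Lambda=(A_\Lambda-z)^{-1}A_\Lambda$. Take traces and integrate against $\mu$. Translation invariance gives $T_{1_\Lambda}(x,x)=T_{1_{\Lambda-x}}(0,0)$, and (5) follows. The same identity with $\Lambda=\mathbb R^d$ gives the value of $\Phi(1)$.

*(b)* By (13),

$$(1+z^{-1}T_\chi\chi)A=T_\chi,\qquad A(1+z^{-1}\chi'T_{\chi'})=T_{\chi'}.$$

Evaluate $(1+z^{-1}T_\chi\chi)A(1+z^{-1}\chi'T_{\chi'})$ in these two ways. With $\eta=\chi'-\chi$, we obtain

$$T_{\chi'}=T_\chi+z^{-1}T_\chi\,\eta\,T_{\chi'}. \tag{14}$$

Together with (12), this proves (6).

*(c)* For $\chi_0,\dots,\chi_m\in\mathcal C$, the function

$$\operatorname{tr}\,T_{\chi_0}(0,x_1)T_{\chi_1}(x_1,x_2)\cdots T_{\chi_m}(x_m,0)$$

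is Schwartz on $\mathbb R^{dm}$. By (12), each of its seminorms is bounded by a constant times a power of $\rho^{-1}$. Its pairing with $\eta_1\otimes\dots\otimes\eta_m$ therefore defines

$$\operatorname{tr}(T_{\chi_0}\eta_1T_{\chi_1}\cdots\eta_mT_{\chi_m})(0,0)$$

for all $\eta_i\in E_M$, with a bound $C\rho^{-C}\prod\|\eta_i\|$.

For $\chi\in\mathcal C$ define a polynomial on $E_M$ by

$$\Pi_\chi(\zeta)=-\sum_{m=0}^K\int z^{-m-1}\operatorname{tr}\big([T_\chi(\zeta-\chi)]^mT_\chi\big)(0,0)\,d\mu(z).$$

Its coefficients are bounded uniformly in $\chi$, and $\Pi_\chi(\chi)=\Phi(\chi)$.

We compare $\Pi_\chi$ with $\Pi_{\chi'}$. Iterating (14) gives

$$T_{\chi'}=\sum_{m=0}^Kz^{-m}(T_\chi\eta)^mT_\chi+z^{-K-1}(T_\chi\eta)^{K+1}T_{\chi'} .$$

Insert this for every factor $T_{\chi'}$ in $\Pi_{\chi'}(\zeta)$. In $\Pi_\chi(\zeta)$, expand $\zeta-\chi=(\zeta-\chi')+\eta$. Every word of length at most $K$ in the two letters $\zeta-\chi'$ and $\eta$ then occurs exactly once in each expression, with the same factors $T_\chi$ and the same power of $z$. All remaining words are longer. Since $\mathcal C$ is bounded in $E_M$,

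$$|\Pi_\chi(\zeta)-\Pi_{\chi'}(\zeta)|\le C\|\eta\|^{K+1}\quad\text{whenever }\|\zeta-\chi'\|\le\|\eta\| .$$

The difference is a polynomial of degree at most $K$. Restriction to lines and polarization give

$$\|D^j(\Pi_\chi-\Pi_{\chi'})(\chi')\|\le C\|\chi-\chi'\|^{K+1-j},\qquad 0\le j\le K. \tag{15}$$

For $p\in Z$ put $f_p=\Pi_{G(p)}\circ G$. These functions are uniformly bounded in $C^{K+1}(D)$. By (15) and the chain rule,

$$|\partial^\beta(f_p-f_{p'})(p')|\le C|p-p'|^{K+1-|\beta|},\qquad p,p'\in Z,\quad|\beta|\le K.$$

Apply Taylor's theorem to $f_p$. The jets $c_\beta(p)=\partial^\beta f_p(p)$ then satisfy

$$\Big|c_\beta(p')-\sum_{|\gamma|\le K-|\beta|}c_{\beta+\gamma}(p)\frac{(p'-p)^\gamma}{\gamma!}\Big|\le C|p-p'|^{K+1-|\beta|}.$$

Whitney's extension theorem [19] states that jets satisfying these conditions on a compact set are the derivatives of some $H\in C^K(\mathbb R^n)$. Since $c_0(p)=\Phi(G(p))$, this proves (c). ∎

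### A Model Integral

We use the following observation twice.

**Remark 1.** Let $I$ be a set of coordinates, and let $R(u)$ be defined for $u_i>0$ when $i\in I$ and for $u_i\ge0$ otherwise. Use the operators $u_i\partial_i$ for $i\in I$ and $\partial_i$ for $i\notin I$. Suppose that every product of at most $n$ of them, applied to $R$, gives a continuous function that is bounded on bounded sets. Then $R\prod_{i\in I}u_i^{n+1}$ extends to a $C^n$ function on the closed orthant. Indeed, its derivatives of order at most $n$ are $O(\prod_{i\in I}u_i)$ on bounded sets.

**Lemma 4.** *Let $F(w,s,t)\in\mathcal L^K$ with $K\ge5(n+1)$, where $s$ and $t$ are scalar variables. Then*

$$(w,\tau)\longmapsto\int_\tau^1F(w,\tau/t,t)\,\frac{dt}t$$

*belongs to $\mathcal L^n$.*

*Proof:* Since $\log(\tau/t)=\log\tau-\log t$, it suffices to take $F=(\log t)^lf(w,s,t)$ with $f\in C^K$. Put $m=n+1$. Taylor's formula in $s$, followed by Taylor's formula in $t$ for the remainder, gives

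$$f=\sum_{i<m}s^if_i(w,t)+\sum_{i<m}t^ig_i(w,s)+(st)^mR(w,s,t),$$

with $f_i,g_i,R\in C^{3m}$.

A term of the first sum contributes

$$\tau^i\int_\tau^1t^{-i-1}(\log t)^lf_i(w,t)\,dt .$$

Write $f_i=\sum_{j<2m}t^jf_{ij}(w)+t^{2m}\hat f_i(w,t)$, with $f_{ij},\hat f_i\in C^m$. The $j$th term gives $f_{ij}(w)$ times a linear combination of $\tau^i$ and of functions $\tau^j(\log\tau)^{l'}$. In the remainder, the power of $t$ is at least $m$. That integrand is therefore $C^n$ up to $t=0$, and its integral is $C^n$ in $(w,\tau)$.

The substitution $t\mapsto\tau/t$ reduces the second sum to the first.

In the last term, substitute $t=\tau^\theta$. The result is

$$-\tau^m(\log\tau)^{l+1}\int_0^1\theta^lR(w,\tau^{1-\theta},\tau^\theta)\,d\theta ,$$

which belongs to $\mathcal L^n$ by Remark 1. ∎

### Proof of Lemma 2

Apply Theorem A to the components of each map $\varphi$ in the frame of $f$. Graphs contribute nothing to the integral. Since log-smooth functions may be added and extended by zero, it suffices to treat one band.

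Subdivide its base $B$ so that $y-\theta(x)$ has constant sign and $\tilde y$ ranges over $(y_0(x),y_1(x))$, with either $y_0>0$ throughout or $y_0\equiv0$. The function $y_1$ is bounded. With a cutoff, extend each $U_i$ in (2) to a smooth positive function on the whole space. The leading monomials $c_i(x)\tilde y^{\,r_i}$ are positive and bounded, because $\varphi_i\in(0,1]$ and $U_i\circ m$ is bounded below.

Let $p$ be a common denominator of all the exponents, and put

$$t=(\tilde y/y_1)^{1/p},\qquad s=(y_0/\tilde y)^{1/p},\qquad\tau(x)=st=(y_0/y_1)^{1/p}.$$

Suppose first that $y_0>0$. Each bounded monomial can be written as

$$c\,\tilde y^{\,r}=(c\,y_1^r)\,t^{pr}\quad(r\ge0),\qquad c\,\tilde y^{\,r}=(c\,y_0^r)\,s^{-pr}\quad(r<0).$$

The factors in parentheses are subanalytic functions of $x$. They are bounded, since they are limits of the monomial at an endpoint of the fiber.

Collect these factors and $y_1$ into a subanalytic map $w:B\to(0,1]^l$. To do so, divide $y_1$ and the factors of the leading monomials by a constant, and send the other factors affinely into $[\frac12,1]$. By (2),

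$$\varphi=\pi(w(x),s,t)$$

for a monomial map $\pi$.

If $f=F\circ\varphi$ with $F\in\mathcal L^K$, then the integral over the fiber of the band is

$$p\,y_1(x)\int_{\tau(x)}^1t^p\,(F\circ\pi)\big(w(x),\tau(x)/t,t\big)\,\frac{dt}t .$$

Since $K$ is arbitrary, Lemma 4 shows that this is log-smooth in the frame $(w,\tau)$. That frame depends only on $\varphi$.

If $y_0\equiv0$, then every bounded monomial with $r<0$ vanishes, and the variable $s$ is not needed. The integral is

$$p\,y_1(x)\int_0^1t^{p-1}(F\circ\pi)(w(x),t)\,dt .$$

Powers of $\log t$ are integrable on $(0,1)$, so this is an $\mathcal L^K$ function of $w(x)$. ∎

### Proof of Lemma 3

*Reduction to a full cube.* Fix a piece $X_\nu$ of the frame, with map $\varphi$, and let $Z\subset[0,1]^N$ be the closure of $\varphi(X_\nu)$. Apply Theorem B. Cover the manifold by finitely many closed coordinate cubes, and split these into orthants. Include also the faces obtained by setting some coordinates equal to zero. Discard every cube or face on which a component of $\pi$ vanishes identically.

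On the remaining cubes and faces the nonvanishing analytic factors are positive, and we extend them to smooth positive functions. This gives finitely many monomial maps $\pi_l$, each subanalytic on its cube, such that

$$Z\cap(0,1]^N=\bigcup_l\pi_l\big((0,1]^{n_l}\big).$$

Using subanalytic right inverses, partition $X_\nu$ into subanalytic pieces on which $\varphi=\pi_l\circ\sigma$, with $\sigma$ a subanalytic map into $(0,1]^{n_l}$. The maps $\sigma$ form the new frame, and they depend only on $\varphi$.

Let $f=F\circ\varphi$ with $F\in\mathcal L^K$. The function $F$ is continuous on $(0,1]^N$, and $\mathcal C$ is closed. Hence $F\circ\pi_l\in\mathcal L^K$ maps the whole cube $(0,1]^{n_l}$ into $\mathcal C$. It therefore suffices to prove the following claim.

*Claim.* Given $n$ and $N$, let $K$ be sufficiently large. If $F\in\mathcal L^K$ maps $(0,1]^N$ into $\mathcal C$, then $\Phi\circ F$ agrees on $(0,1]^N$ with a member of $\mathcal L^n$.

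*Removing unbounded logarithms.* Write each coefficient of $F$ as $c|_{u_1=0}+u_1c'$, with $c'\in C^{K-1}$. This gives

$$F=\sum_j(\log u_1)^j(F_j+u_1F_j'),$$

where $F_j$ does not depend on $u_1$. Fix the other variables in $(0,1]$ and let $u_1\to0$. Since $F$ is bounded in $E_M$, we have $F_j=0$ on the cube for $j\ge1$. We delete these terms.

Repeat this for $u_2,\dots,u_N$, treating the products $u_i(\log u_i)^j$ already obtained as additional polynomial variables. On the cube we arrive at

$$F(u)=G\big(V_1(u_1),\dots,V_N(u_N)\big),\qquad V_i(u_i)=\big(u_i,\ u_i\log u_i,\ \dots,\ u_i(\log u_i)^J\big),$$

for some $J$. Here $G$ is polynomial in the entries that contain logarithms, with coefficients of class $C^{K-N}$ in $u$.

*Applying $\Phi$.* The map $V=(V_1,\dots,V_N)$ extends continuously to $[0,1]^N$. Its image is compact, and $G$ maps this image into $\mathcal C$, because $\mathcal C$ is closed. By Lemma 1(c), there is a function $H$ of class $C^{K-N-1}$ on the whole space such that

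$$\Phi(F(u))=H(V(u)),\qquad u\in(0,1]^N.$$

*Expanding $H$.* Apply Taylor's formula at $0$, with integral remainder of order $n+1$, in the group of variables $V_1$. Do the same for every resulting term in $V_2$, and so on. This writes $H$ as a finite sum of terms

$$V_1^{\alpha_1}\cdots V_N^{\alpha_N}\,R\big((V_i)_{i\in I}\big),\qquad|\alpha_i|=n+1\ \text{ for }i\in I .$$

Each $R$ is of class $C^{K-N-1-N(n+1)}$. Thus $R\in C^n$ once $K$ is large in terms of $n$ and $N$, whatever the value of $J$.

After the substitution $V=V(u)$, such a term is a product of powers of the $\log u_i$, of nonnegative powers of the $u_i$ with $i\notin I$, and of

$$R\big((V_i(u_i))_{i\in I}\big)\prod_{i\in I}u_i^{n+1}. \tag{16}$$

All the derivatives $(u_i\partial_i)^mV_i$ are bounded on bounded sets. By Remark 1, (16) is $C^n$ on the closed orthant. Hence $H\circ V\in\mathcal L^n$, which proves the claim. ∎
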